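# Chaotic resetting: A threshold law for the escape time and the limits of the strategy

Claude

*Autonomous unpublished manuscript*

## Abstract

A chaotic trajectory that is relaunched with a slightly different initial condition gets a new chance to escape. Cantisán, Nieto and Seoane found numerically that this strategy, chaotic resetting, shortens the mean escape time from the Hénon–Heiles potential by 40% to 90%. They attributed the gain to the coexistence of smooth and fractal regions. Here, we prove that the reduction tends to 100% at the escape threshold, and we find the exact order of the optimal escape time. Let $\varepsilon$ be the excess energy and $\delta$ the uncertainty in a launch angle aimed at an exit. For most launch points on the symmetry axis, the optimal mean time is of order $\delta\,\varepsilon^{-1/2}\ln(1/\varepsilon)$, while without resetting it is at least of order $\delta^2/\varepsilon$. No ergodicity is assumed. We also prove that coexistence of smooth and fractal regions is not sufficient: in smooth hyperbolic scattering, no protocol helps at any angle once $\delta$ is small. A benefit does persist at arbitrarily small $\delta$ when orbits with arbitrarily small Lyapunov exponents are accessible.

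## I. Introduction

A random search can often be completed sooner if it is interrupted and started again. This idea was made quantitative for randomized algorithms by Luby, Sinclair and Zuckerman [1], and it entered statistical physics with the work of Evans and Majumdar [2]. It is now known that fixed resetting intervals are optimal [1,3] and that their benefit is decided by the residual lifetime [4]. In nonlinear dynamics, resetting has been used to shorten transients [5], to counter noise-enhanced stability [6] and to suppress spatiotemporal chaos [7].

Cantisán, Nieto and Seoane [8] recently observed that no dynamical noise is needed, because chaos amplifies the error made at each launch. Their simulations of the Hénon–Heiles system at $E=0.17$ gave reductions between 40% and 90%. They identified a mixture of smooth and fractal regions as the essential condition. They also proposed that, in any system with such a mixture, the fraction of favorable initial conditions is a power of the uncertainty, like the fraction of uncertain ones [9]. These findings are numerical, and we know of no analytical treatment. They leave open how large the gain can be and which property of the dynamics produces it.

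Here, we address both questions with proofs. Near the threshold of the Hénon–Heiles system, resetting turns an escape time of order at least $\varepsilon^{-1}$ into one of order $\varepsilon^{-1/2}\ln(1/\varepsilon)$ (Theorem 1). No protocol improves on this order (Theorem 4). For a fixed system and small uncertainty, uniform hyperbolicity excludes any gain (Theorem 2), whereas weakly unstable orbits guarantee one (Theorem 3).

The closest earlier result on the threshold is that of Zhao and Du [10]. They computed the flux through the exits and, assuming ergodicity, obtained an escape rate $4\varepsilon/3$ to leading order without resetting. We use the same flux, but only in inequalities, in the spirit of turnstile theory [11]. The other tools are standard: the restart formulas of Refs. [1,3,4], and cone fields, distortion estimates and the inclination lemma [12].

Section II describes the model, and Sec. III collects the restart formulas. Section IV proves the reduction near the threshold. Section V examines when resetting helps and how short the escape time can be made. Section VI discusses the scope of the results. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

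## II. Model: the Hénon–Heiles system

The potential is $V=\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3$, so that

$$\ddot x=-(1+2y)x,\qquad \ddot y=-y(1-y)-x^2. \tag{1}$$

There are three saddles at energy $1/6$, one of them at $(0,1)$. We write

$$E=\tfrac16+\varepsilon,\qquad L=\ln(1/\varepsilon),\qquad 0<\varepsilon\le\tfrac1{30}.$$

A particle is launched from $(0,b)$, with $|b|\le1/4$, and with velocity $v(\sin\theta,\cos\theta)$. Since $0\le V(0,b)\le7/192$, its speed satisfies $1/4\le v^2\le2/5$. As in Ref. [8], which takes $b=0$, the angle is drawn uniformly from the window $W=[\theta_0-\delta,\theta_0+\delta]$ at each launch. The escape time $T(b,\theta)$ is the first time at which $r=\sqrt{x^2+y^2}$ equals 2.

Let $\Delta$ be the open triangle bounded by the line $y=1$ and its rotations by $\pm2\pi/3$, and let $T_\Delta$ be the first time at which the particle reaches $\partial\Delta$. The triangle has inradius 1 and circumradius 2. For $r\le1$ we have $V\ge0$, so the speed there is below $3/4$. Hence

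$$1<T_\Delta\le T.$$

We will use the transverse energy $h=\tfrac12[\dot x^2+(1+2y)x^2]$. Energy conservation reads

$$\dot y^2=2\varepsilon+\tfrac13(1-y)^2(1+2y)-2h. \tag{2}$$

Equation (1) gives $\dot h=\dot y\,x^2$. Therefore, for $y>-1/2$,

$$|\dot h|\le h\left|\frac{d}{dt}\ln(1+2y)\right|. \tag{3}$$

## III. Method viability

Let $F(t)$ be the probability that a launch has $T\le t$. Put $S=1-F$ and $\bar T=\int_0^\infty S$. Resetting at intervals $t_r$ gives the mean escape time [1,3]

$$\bar T_r(t_r)=\frac{1}{F(t_r)}\int_0^{t_r}S(t)\,dt\le\frac{t_r}{F(t_r)}. \tag{4}$$

Let $T^*$ be the infimum over $t_r$, including the option of never resetting. No protocol with prescribed or independently drawn intervals has a mean below $T^*$ [1,3], because each attempt costs on average at least $T^*$ times its probability of success. The optimal reduction is $R=1-T^*/\bar T$, with $R=1$ if $T^*<\bar T=\infty$. We call resetting beneficial when $R>0$.

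For $\bar T<\infty$, rearranging Eq. (4) gives the residual criterion of Ref. [4]:

$$R=0\quad\Longleftrightarrow\quad Z(t):=\int_t^\infty S\le\bar T\,S(t)\ \text{ for all }t\ge0. \tag{5}$$

Integrating this inequality shows that $R=0$ implies a coefficient of variation $CV\le1$. The converse fails in general [4], so we work with Eq. (5) instead of $CV$.

We also need the following lower bound:

$$F(t)\le kt\ \text{ for all }t\quad\Longrightarrow\quad T^*\ge\frac1{2k}. \tag{6}$$

Indeed, for $t_r\le1/k$ the integral in Eq. (4) is at least $t_r/2$ and $F(t_r)\le kt_r$. For larger $t_r$ the integral alone is at least $1/(2k)$.

## IV. Chaotic resetting near the threshold

We consider windows that contain the direction of the upper exit.

**Theorem 1.** Let $\sqrt\varepsilon\le\delta\le1/2$ and $|\theta_0|\le\delta$.

(a) For every $|b|\le1/4$, the interval $t_r=3L$ gives $\bar T_r\le12\,\delta L/\sqrt\varepsilon$.

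(b) Let $0<\beta<1/2$. For all heights $b$ outside a set of length at most $\beta$, at least half of the launches have $T>\beta\delta^2/(180\,\varepsilon)$. For these heights,

$$R\ge1-4320\,\frac{\sqrt\varepsilon\,\ln(1/\varepsilon)}{\beta\,\delta}. \tag{7}$$

(c) Suppose instead that the height is also uncertain, and is redrawn uniformly from $[-\eta,\eta]$ at each launch, with $0<\eta\le1/4$. Then (a) and (b) hold with $\beta=\eta$ and no exceptional set.

In particular, for launches around the origin with any fixed uncertainties $\delta$ and $\eta$, the reduction tends to 100% as $E\to1/6$.

The proof compares the width of the channel of direct escapes with the area of the exits.

**Lemma 1.** If $|\theta|\le\sqrt\varepsilon/2$, then $T\le3L$.

*Proof.* Initially $\dot y>0$ and $h\le\theta^2/5\le\varepsilon/20$. While $y$ increases from $b$ to 2, the quantity $1+2y$ grows by a factor of at most 10. Equation (3) then gives $h\le\varepsilon/2$, and Eq. (2) gives

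$$\dot y^2\ge\varepsilon+(1-y)^2/6.$$

Thus $\dot y$ cannot vanish before $y=2$, and by then the particle has escaped. Using $\operatorname{arsinh}s\le\ln(1+2s)$ and $\varepsilon\le1/30$,

$$T\le\int_{-1/4}^{2}\frac{dy}{\sqrt{\varepsilon+(1-y)^2/6}}\le2\sqrt6\,\operatorname{arsinh}\frac{5}{4\sqrt{6\varepsilon}}\le\sqrt6\,\ln\frac{3}{2\varepsilon}\le3L.\qquad\square$$

The pairs $(b,\theta)$ parametrize the section $\Sigma=\{x=0,\ |y|\le1/4\}$ of the energy shell. Its symplectic area element is

$$|dy\,d\dot y|=v|\sin\theta|\,db\,d\theta\ge\tfrac12|\sin\theta|\,db\,d\theta.$$

We discard the angles $0$ and $\pi$, so that all zeros of $x(t)$ are simple.

**Lemma 2.** The points of $\Sigma$ whose orbits reach $\partial\Delta$ after at most $n$ returns to $\Sigma$ have area at most $(n+1)\Phi$, where $\Phi=2\sqrt3\,\pi\varepsilon$.

*Proof.* On the side $y=1$ we have $\dot x^2+3x^2+\dot y^2=2\varepsilon$. The outgoing states therefore fill an ellipse of area $2\pi\varepsilon/\sqrt3$ in the plane $(x,\dot x)$. The three sides together have area $\Phi$.

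Orbits that arrive tangentially pass through one of three closed curves in the shell. They meet $\Sigma$ in a set of zero area.

Among the other orbits, consider those with exactly $j$ returns before $T_\Delta$. The map from the launch point to the arrival point on $\partial\Delta$ preserves symplectic area. It is injective, since the launch point is the $(j+1)$th visit to $\Sigma$ of the backward orbit. These launch points thus have area at most $\Phi$. Summing over $j\le n$ proves the lemma. $\square$

*Proof of Theorem 1.* The window contains $[0,\sqrt\varepsilon/2]$ or its mirror image. By Lemma 1, $F(3L)\ge\sqrt\varepsilon/(4\delta)$, and Eq. (4) gives (a).

Inside $\Delta$ we have $1+2y<3$. By Sturm's comparison theorem, consecutive zeros of $x$ are at least $\pi/\sqrt3$ apart. An orbit with $T\le t$ therefore returns to $\Sigma$ at most $\sqrt3\,t/\pi$ times before $T_\Delta$. Lemma 2 yields

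$$\iint_{T\le t}|\sin\theta|\,db\,d\theta\le12\varepsilon\left(t+\frac{\pi}{\sqrt3}\right)\le36\,\varepsilon t\qquad(t\ge1). \tag{8}$$

The integral vanishes for $t<1$, so the final bound holds for all $t$.

Let $\ell(b,t)$ be the length of the set $\{|\theta|\le1:T(b,\theta)\le t\}$. On $[-1,1]$ we have $|\sin\theta|\ge5|\theta|/6$, and the integral of $|\theta|$ over a set of length $\ell$ is at least $\ell^2/4$. Hence

$$\int_{-1/4}^{1/4}\ell(b,t)^2\,db\le5\iint_{T\le t}|\sin\theta|\,db\,d\theta\le180\,\varepsilon t. \tag{9}$$

Since $W\subset[-1,1]$, we have $F(t)\le\ell/(2\delta)$. Take $t=\beta\delta^2/(180\varepsilon)$. By Eq. (9), the heights with $\ell>\delta$ have total length at most $\beta$. For all other heights $F(t)\le1/2$, so $\bar T\ge t/2$. Together with (a), this proves (b).

In case (c), Lemma 1 still holds at every height. The Cauchy–Schwarz inequality and Eq. (9) give

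$$F(t)\le\frac1{4\eta\delta}\int_{-\eta}^{\eta}\ell\,db\le\frac1{2\delta}\sqrt{\frac{90\,\varepsilon t}{\eta}}.$$

This is below $1/2$ at $t=\eta\delta^2/(180\varepsilon)$. $\square$

Part (b) bounds the median escape time. The gain therefore does not rely on a few very long trajectories.

## V. Efficacy of the resetting

### A. When does the benefit survive a small uncertainty?

We now fix the system and let $\delta$ be small. Let $\varphi^t$ be a smooth flow on a Riemannian manifold, such as an energy shell. The scattering region is a compact set $N=\{g\le0\}$ with smooth boundary. We assume that the boundary is convex for the flow: $\ddot g>0$ wherever $g=\dot g=0$. For the Hénon–Heiles system with $g=(r^2-4)/2$, this holds at all energies below $2/3$, because

$$\ddot g=2E-5V+r^2/2\ge r^2/2-3E.$$

The launches form a smooth regular closed curve $\gamma(\theta)$ in the interior of $N$, and $T(\theta)$ is the time of first arrival at $\partial N$. Convexity has two consequences.

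First, an orbit coming from the interior crosses $\partial N$ transversally. Thus $T$ is continuous with values in $(0,\infty]$, and it has a minimum $t_{\min}>0$.

Second, all exit points belong to the compact set of boundary points whose preceding $t_{\min}$ units of time were spent in $N$. On this set $\dot g>0$. Hence there is $\rho>0$ such that every point of $N$ within distance $\rho$ of an exit point reaches $\partial N$ within unit time.

Let $K$ be the set of points whose entire orbit lies in $N$. We call the scattering *hyperbolic* if the following hold.

- **(H1)** $K$ is a uniformly hyperbolic set without equilibria, with a one-dimensional unstable bundle $E^u$.
- **(H2)** $K$ contains no $C^1$ arc tangent to $E^u$, as is the case for the usual Cantor-like chaotic saddle.
- **(H3)** At each angle with $T=\infty$, the curve $\gamma$ is transverse to the weak stable manifold.

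**Theorem 2.** In hyperbolic scattering there is $\delta_0>0$ such that $R=0$ and $CV\le1$ for every $\theta_0$ and every $\delta<\delta_0$.

Write $u_t(\theta)=\partial_\theta\,\varphi^t(\gamma(\theta))$. We need the following estimate, proved in Appendix A.

**Lemma 3.** In hyperbolic scattering there is $D\ge1$ with this property. If $T\ge t$ on an arc $J$ of angles, then $\varphi^t(\gamma(J))$ has length at most $D$, and $\max_J|u_t|\le D\min_J|u_t|$.

*Proof of Theorem 2.* Fix a window $W$ and let $t_0=\min_WT$. This is finite, since otherwise the expansion estimate (A1) of Appendix A would contradict Lemma 3.

Let $t\ge t_0$, and let $J$ be a component of $\{\theta\in W:T>t\}$. Because $J\ne W$ and $T$ is continuous, $J$ has an endpoint with $T=t$. The curve $\varphi^t(\gamma(J))$ thus ends at an exit point. Its portion within arc length $\rho$ of that end escapes within unit time. By Lemma 3, this portion carries at least the fraction

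$$p=D^{-1}\min(1,\rho/D)$$

of the angles in $J$. Summing over components gives $S(t+1)\le(1-p)S(t)$. Consequently,

$$Z(t)\le S(t)/p\qquad(t\ge t_0), \tag{10}$$

with $p$ independent of the window. For $t<t_0$ we have $S=1$, and the inequality in Eq. (5) is automatic.

If $t_0\ge1/p$, then $\bar T\ge1/p$, and Eqs. (5) and (10) give $R=0$.

For the remaining case, note that $\min(T,\,t_{\min}+1/p)$ is uniformly continuous. Choose $\delta_0$ so that its oscillation on every window with $\delta<\delta_0$ is below $t_{\min}$. If $t_0<1/p$, it follows that $T<t_0+t_{\min}$ on all of $W$. Then $Z(t)\le t_{\min}S(t)\le\bar TS(t)$ for $t\ge t_0$, and again $R=0$. $\square$

The hypotheses are met by free motion on a hyperbolic pair of pants with three funnels. Let $N$ consist of the unit vectors based within distance 1 of the convex core, and launch from a point of the core.

- The boundary of this region is strictly convex.
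- Negative curvature gives (H1).
- The limit set is a Cantor set, which gives (H2).
- The Jacobi field along which the launch angle varies grows as $\sinh t$, which gives (H3).

This system has three exits, intervals of smooth escape and a fractal basin boundary. Nevertheless, the fraction $f(\delta)$ of angles $\theta_0$ that benefit is exactly zero for small $\delta$, and so is the fraction with $CV>1$. The power law proposed in Ref. [8] therefore does not follow from the coexistence of smooth and fractal regions.

We next give a sufficient condition, which does not use (H1)–(H3). It is a dynamical counterpart of the slow-timer criterion of Ref. [4].

**Theorem 3.** Suppose that $W$ contains an escaping angle, and also an angle $\theta_1$ whose orbit never escapes and converges to a compact invariant set $\Lambda$ in the interior of $N$. Suppose that $\|D\varphi^t\|\le Ce^{\lambda t}$ on $\Lambda$ for all $t\ge0$, with $\lambda>0$. If $\bar T<1/\lambda$, then $R>0$. If $\bar T=\infty$, then $R=1$.

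*Proof.* Escaping angles form an open set, so $T^*<\infty$ by Eq. (4). This settles the case $\bar T=\infty$.

Otherwise, choose $\mu$ with $\lambda<\mu<1/\bar T$. Choose $\tau$ so that $\|D\varphi^\tau\|<e^{\mu\tau}$ on $\Lambda$. The same bound holds on a small $2\sigma$-neighborhood of $\Lambda$, whose points stay in the interior of $N$ for a time $\tau$.

From some time $t_1$ on, the orbit of $\theta_1$ stays within $\sigma$ of $\Lambda$. By induction, launches with $|\theta-\theta_1|\le ce^{-\mu n\tau}$ are within $\sigma$ of that orbit at the times $t_1+j\tau$ for $j\le n$, and have not escaped. Hence $S(t)\ge ce^{-\mu t}$, and so $Z(t)\ge ce^{-\mu t}$.

If $R=0$, Eq. (5) would give $Z\le-\bar TZ'$ almost everywhere, and thus $Z(t)\le\bar Te^{-t/\bar T}$. This contradicts $\mu<1/\bar T$. $\square$

If $\Lambda$ is a torus of regular motion or a parabolic orbit, $\lambda$ can be taken arbitrarily small. Resetting is then beneficial for every such window, however narrow.

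The effect also spreads along invariant manifolds. Consider a three-dimensional energy shell in which escaped orbits never return. Suppose that $K$ contains saddle periodic orbits $P_1,P_2,\dots$ whose Lyapunov exponents tend to zero. Suppose also that $W^u(P_1)$ contains an escaping orbit and crosses every $W^s(P_j)$ transversally. Let $\Theta$ be the set of angles at which $\gamma$ crosses $W^s(P_1)$ transversally.

By the inclination lemma [12], a window with a point of $\Theta$ in its interior meets every $W^s(P_j)$ and contains escaping angles. Theorem 3 then gives $R>0$. Thus every $\theta_0$ at distance less than $\delta$ from $\Theta$ benefits. If $\Theta$ has box dimension $d$, then

$$f(\delta)\ge\delta^{\,1-d+o(1)}.$$

### B. How short can the escape time be made?

We return to the Hénon–Heiles system and show that Theorem 1(a) is optimal, including its logarithm.

**Theorem 4.** There are absolute constants $c,\varepsilon_0>0$ such that the following holds for $\varepsilon\le\varepsilon_0$, with $\delta,\theta_0,\beta$ as in Theorem 1. For all heights outside a set of length at most $\beta$,

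$$c\,\beta\,\frac{\delta\ln(1/\varepsilon)}{\sqrt\varepsilon}\le T^*\le12\,\frac{\delta\ln(1/\varepsilon)}{\sqrt\varepsilon}. \tag{11}$$

With an uncertain height, Eq. (11) holds with $\beta=\eta$ and no exceptional set.

The additional ingredient is that orbits launched close to the axis return to $\Sigma$ only rarely.

**Lemma 4.** There is $c_1>0$ such that, for small $\varepsilon$, every launch with $|\theta|\le\varepsilon^{1/3}$ has $T_\Delta\ge L/5$. For $t\le c_1L^2$, it visits $\Sigma$ at most $C(1+t/L)$ times before $\min(t,T_\Delta)$.

*Proof.* Put $q=x^2+\dot x^2$, so that $q(0)\le\varepsilon^{2/3}$. As long as $q\le\sqrt\varepsilon$ and the particle is in $\Delta$, Eq. (2) gives

$$\left|\dot y^2-\tfrac13(1-y)^2(1+2y)\right|\le4\sqrt\varepsilon. \tag{12}$$

Divide the motion into lower stages, with $y<1/2$, and upper stages, with $y>1/2$.

*Lower stages.* As $\varepsilon\to0$, the initial data of a lower stage approach the loop

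$$x=0,\qquad y=1-\tfrac32\operatorname{sech}^2(t/2)$$

uniformly. This loop spends a finite time below $y=1/2$ and crosses that level transversally. By continuous dependence, a lower stage stays in $\Delta$, has bounded duration and is followed by an upper stage. Since $x$ obeys a linear equation with a bounded coefficient, the stage contains a bounded number of zeros of $x$ and increases $q$ by at most a constant factor.

*Upper stages.* These contain no visit to $\Sigma$. Equation (1) gives $\ddot y<0$, so $y$ has at most one turning point. By Eq. (3), $h$ grows by a factor of at most $(3/2)^2$. Since $q/2\le h\le3q/2$, the quantity $q$ again grows by at most a constant factor.

By Eq. (12), $y$ cannot turn before it reaches $1-3\varepsilon^{1/4}$, and $|\dot y|\le1-y+2\varepsilon^{1/4}$. The stage therefore lasts at least

$$\int_{3\varepsilon^{1/4}}^{1/2}\frac{ds}{s+2\varepsilon^{1/4}}\ge\frac L4-\ln10\ge\frac L5.$$

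Thus, during a cycle of two stages, $q$ grows by at most a fixed factor $A>1$. The condition $q\le\sqrt\varepsilon$ persists for $\lfloor L/(6\ln A)\rfloor$ cycles, or until $T_\Delta$. Each completed cycle lasts at least $L/5$, and each cycle contains a bounded number of visits to $\Sigma$. Both claims follow. $\square$

*Proof of Theorem 4.* Only the lower bound remains. Define

$$Q(b)=\sum_{t=1,2,4,8,\dots}\frac{\ell(b,t)}{t}.$$

We claim that

$$\int_{-1/4}^{1/4}Q\,db\le C\,\frac{\sqrt\varepsilon}{L}. \tag{13}$$

Split the sum into three contributions.

1. *Times $t>c_1L^2$.* Equation (9) and the Cauchy–Schwarz inequality give $\int\ell\,db\le C\sqrt{\varepsilon t}$. The dyadic sum of $\sqrt{\varepsilon/t}$ over this range is $O(\sqrt\varepsilon/L)$.

2. *Times $t\le c_1L^2$ and angles $|\theta|>\varepsilon^{1/3}$.* By Eq. (8), these angles contribute at most $C\varepsilon^{2/3}t$ to $\int\ell\,db$. There are $O(\ln L)$ such times, so the total is $O(\varepsilon^{2/3}\ln L)=O(\sqrt\varepsilon/L)$.

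3. *Times $t\le c_1L^2$ and angles $|\theta|\le\varepsilon^{1/3}$.* By Lemma 4 there is no contribution for $t<L/5$. For larger $t$, Lemma 2 applies with $n\le Ct/L$. The argument leading to Eq. (9) then bounds the contribution to $\int\ell\,db$ by $C\sqrt{\varepsilon t/L}$. The dyadic sum of $\sqrt{\varepsilon/(tL)}$ over $t\ge L/5$ is $O(\sqrt\varepsilon/L)$.

This proves Eq. (13).

The function $\ell$ is nondecreasing in $t$ and vanishes for $t\le1$. Hence $\ell(b,t)\le2tQ(b)$ for all $t$, and so $F(t)\le tQ(b)/\delta$. By Markov's inequality, $Q\le C\sqrt\varepsilon/(\beta L)$ outside a set of length $\beta$. Equation (6) now gives Eq. (11). For an uncertain height, average the bound on $F$ over $[-\eta,\eta]$ and apply Eqs. (13) and (6). $\square$

Aiming at the exit is essential. Suppose that the height is uncertain and that $|\sin\theta|\ge s>0$ throughout the window. Equation (8) gives $F(t)\le9\varepsilon t/(\eta\delta s)$, so every protocol has mean at least $\eta\delta s/(18\varepsilon)$.

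## VI. Conclusions and Discussion

Chaotic resetting can change the threshold law of an escape process. The exit channel of the Hénon–Heiles system has a cross-section of area of order $\varepsilon$ and diameter of order $\sqrt\varepsilon$. A fan of launches from the axis passes through its center, so a fresh launch finds it with probability of order $\sqrt\varepsilon/\delta$. Area preservation prevents most trajectories from keeping this advantage, and each reset restores it. The proof does not use the fractal structure of the basins.

At fixed energy and small uncertainty, the situation is different. Smooth regions embedded in a hyperbolic fractal give no advantage, while accessible orbits with sufficiently small Lyapunov exponents do. The order of the limits matters: Theorem 1 takes $\delta$ larger than the channel, whereas Theorem 2 takes $\delta\to0$.

The results have three limitations.

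- Equation (7) is informative only very close to the threshold. It does not improve the percentages measured at $E=0.17$ in Ref. [8].
- We have not excluded that the exact height $b=0$ is exceptional in Theorems 1(b) and 4. Launches around the origin are covered whenever the height has some uncertainty.
- We have not verified (H1)–(H3), or the hypotheses on the orbits $P_j$, at any particular Hénon–Heiles energy. Theorems 1 and 4 do not depend on them.

## Appendix A: Proof of Lemma 3

**Expansion.** Write $z_t=\varphi^t(\gamma(\theta))$. We first show that there is $\lambda>0$ such that, for all $\theta$ and $0\le s\le t\le T(\theta)$,

$$|u_t|\ge ce^{\lambda(t-s)}|u_s|,\qquad\|D\varphi^{t-s}(z_s)\|\le C\,\frac{|u_t|}{|u_s|}. \tag{A1}$$

By (H1) and the cone criterion [12], there are a neighborhood $U$ of $K$, a field of open cones $\mathcal C$ around $E^u$, a time $\tau$ and a constant $B\ge1$ with the following properties along orbits in $U$.

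- $D\varphi^\tau$ maps the closure of $\mathcal C$ uniformly inside $\mathcal C$.
- It expands vectors of $\mathcal C$ by at least $2B$.
- It expands vectors whose images are outside $\mathcal C$ by at most $B$.

The complement of each cone contains a hyperplane.

By compactness, an orbit segment in $N$ lies in $U$ except during initial and final periods of bounded length. By (H3), at each trapped angle $u_{n\tau}$ eventually enters $\mathcal C$. The trapped angles form a compact set, and $T$ is bounded outside any neighborhood of it. Therefore, apart from initial and final periods of uniformly bounded length, $u_{n\tau}$ lies uniformly inside $\mathcal C$. Those periods affect only the constants, and the first inequality in (A1) follows.

For the second, take a hyperplane outside $\mathcal C$ at the end of the intermediate segment and pull it back. It stays outside $\mathcal C$, so its angle with $u$ is bounded below. Its vectors grow by at most $B$ per step, while $u$ grows by at least $2B$. Decomposing an arbitrary vector along $u$ and this hyperplane gives the second inequality.

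**Distortion.** Let $a_t=\nabla_\theta u_t$ be the covariant derivative. Differentiating the variational equation gives

$$a_t=D\varphi^t a_0+\int_0^tD\varphi^{t-s}(z_s)\,\Gamma(z_s)(u_s,u_s)\,ds.$$

Here $\Gamma$ is a tensor, bounded on $N$, formed from the second derivative of the vector field and the curvature of the metric. By (A1),

$$|a_t|\le C|u_t|\left(1+\int_0^t|u_s|\,ds\right)\le C|u_t|^2.$$

Thus the image curves have uniformly bounded curvature, and $\big|\partial_\theta\ln|u_t|\big|\le C|u_t|$. On an image curve of length $l$, the ratio of any two values of $|u_t|$ is at most $e^{Cl}$.

**Length.** Suppose that there were surviving arcs whose lengths at times $t_n$ tend to infinity. Lengths change by a bounded factor per unit time. We can therefore choose $s_n\to\infty$, with $t_n-s_n\to\infty$, at which these arcs have length at least 1.

Take subarcs of length 1 at the times $s_n$. Their curvatures are bounded, so a subsequence converges in $C^1$. Every point of the limit arc stays in $N$ for all positive and negative times, and hence belongs to $K$. By (A1), its tangent vectors contract exponentially in backward time, so they lie in $E^u$. This contradicts (H2). The lengths are therefore uniformly bounded, and so is the distortion. $\square$

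## References

[1] M. Luby, A. Sinclair and D. Zuckerman, Inf. Process. Lett. **47**, 173 (1993).

[2] M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. **106**, 160601 (2011).

[3] A. Pal and S. Reuveni, Phys. Rev. Lett. **118**, 030603 (2017).

[4] I. Eliazar and S. Reuveni, *Mean-performance of sharp restart I: Statistical roadmap*, arXiv:2003.14116.

[5] A. Ray et al., *Mitigating long transient time in deterministic systems by resetting*, arXiv:2007.08642.

[6] J. Cantisán, A. R. Nieto, J. M. Seoane and M. A. F. Sanjuán, Phys. Rev. E **109**, 024201 (2024).

[7] C. Aron and M. Kulkarni, *Control of spatiotemporal chaos by stochastic resetting*, arXiv:2412.21043.

[8] J. Cantisán, A. R. Nieto and J. M. Seoane, Nonlinear Dyn. **114**, 344 (2026); arXiv:2601.04818.

[9] C. Grebogi, S. W. McDonald, E. Ott and J. A. Yorke, Phys. Lett. A **99**, 415 (1983).

[10] H. J. Zhao and M. L. Du, *Escape rates of the Hénon–Heiles system*, arXiv:nlin/0701028.

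[11] J. D. Meiss, Chaos **7**, 139 (1997).

[12] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995), Chaps. 6 and 17.
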